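\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=30mm,right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Theorem}
\newtheorem*{mcorollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\PPE}{{\PP(\cE)}}
\DeclareMathOperator{\rk}{rk}
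\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Unbalanced Relative Canonical Resolutions and Fano Varieties of Genus 8}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For curves of genus $g=9$ with a pencil of degree $k=6$, Bopp and Hoff showed that the relative canonical resolution is unbalanced and that its extra syzygies give a $\PP^1$-bundle of $K3$ surfaces over $\cW^1_{9,6}$. We prove unbalancedness whenever $mk+3\le g<(m+1)(k-1)$ for some $m\ge1$, with at most one exceptional genus for each odd $k$. For non-negative Brill--Noether number we express all generic splitting types through the linear syzygies of the residual curve. This gives a closed formula if $g-k\le 7$ or $g\ge\binom{g-k}{2}+4$. We then extend the bundle of $K3$ surfaces to a $\PP^{g-8}$-bundle of Fano varieties over $\cW^1_{g,g-3}$ for every $g\ge10$.
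\end{abstract}

\section{Introduction}

Let $\cW^1_{g,k}$ be the space of pairs $(C,L)$, where $C$ is a smooth complex curve of genus $g$ and $|L|$ is a complete base point free pencil of degree $k<g$. Put $\rho=2k-g-2$. The canonical model of $C$ lies on the scroll swept out by $|L|$, which is the image of a projective bundle $\PPE$ over $\PP^1$. Schreyer \cite{Sch} constructed a resolution of $\OO_C$ on $\PPE$, the \emph{relative canonical resolution}. Its terms come from vector bundles $N_i$ on $\PP^1$. It is called \emph{balanced} if, in each $N_i$, the degrees of the line bundle summands differ by at most one.

Bujokas and Patel \cite{BP} proved that the resolution is generically balanced if $g\equiv1\bmod k$, and that $N_1$ is generically balanced if $g\ge(k-1)(k-3)$. For $\rho\ge0$, Bopp and Hoff \cite{BH15} determined $N_1$ from the quadrics containing the image of $C$ under $|\omega_C\otimes L^{-1}|$. They also noted that the linear syzygies of this residual curve lift to $\PPE$.

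In \cite{BH} they proved, using \emph{Macaulay2}, that $N_2$ is unbalanced on all of $\cW^1_{9,6}$. Their main theorem says that a space $\cP^{\mathfrak h}_8$ of curves on lattice polarized $K3$ surfaces of genus $8$ dominates $\cW^1_{9,6}$ and is birational to a $\PP^1$-bundle over it. The surfaces are the syzygy schemes of the extra syzygies in $N_2$.

In this article we generalize both statements. The pair $(9,6)$ turns out to be the first member of a large family.

\begin{mtheorem}[see Theorem \ref{unbalanced}]
Suppose that
$$mk+3\le g<(m+1)(k-1)\qquad\text{for some integer } m\ge1.$$
If $k$ is odd and $g=k^2-5k+3$, suppose also that $k-3$ is a power of $2$. Then the relative canonical resolution of every $(C,L)\in\cW^1_{g,k}$ is unbalanced.
\end{mtheorem}

The first cases with $\rho<0$ are $(17,7)$ and $(19,8)$, for which unbalancedness was predicted from experiments in \cite[Section 4]{BH15}. The bound $mk+3$ is sharp (Remark \ref{sharp}).

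For $\rho\ge0$ we describe the whole resolution. Put $r=g-k$ and let $b_p=\dim K_{p,1}(C,\omega_C\otimes L^{-1})$ be the Betti numbers in the linear strand of the residual curve in $\PP^r$. Set
\begin{equation}\label{numbers}
\begin{gathered}
\nu_p=\frac{r-p}{p+1}\binom r{p-1},\qquad e_p=\rho\binom{r-1}{p-1}+(3p+1-r)\nu_p,\\
c_p=e_p+b_p-2b_{r-p}.
\end{gathered}
\end{equation}

\begin{mtheorem}[see Theorem \ref{splitting}]
Let $\rho\ge0$ and let $(C,L)\in\cW^1_{g,k}$ be general. For $1\le i\le k-3$ we have
\begin{equation}\label{formula}
N_i\cong\OO^{\oplus i\binom{\rho+1}{i+1}}\oplus\bigoplus_{p=1}^{r-1}B_p^{\oplus\binom\rho{i-p}}\oplus\OO(r-1)^{\oplus(k-2-i)\binom{\rho+1}{k-1-i}},
\end{equation}
where
\begin{equation}\label{blocks}
B_p\cong\OO(p+1)^{\oplus b_p}\oplus\OO(p)^{\oplus c_{r-p}}\oplus\OO(p-1)^{\oplus c_p}\oplus\OO(p-2)^{\oplus b_{r-p}}.
\end{equation}
Here $b_1=\max\{0,\binom r2+4-g\}$. If $r\le7$ or $g\ge\binom r2+4$, then all other $b_p$ vanish.
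\end{mtheorem}

\begin{mcorollary}[see Corollary \ref{classification}]
Let $\rho>0$ and $k\ge5$. The general relative canonical resolution is unbalanced if and only if $k\le g-3$. Its second syzygy bundle is unbalanced if and only if $k\le g-3$ and $(g,k)\ne(13,8),(15,9),(17,10)$.
\end{mcorollary}

The formula also gives the bound on the splitting types conjectured in \cite[Conjecture (a)]{BH15} and \cite[Conjecture 2]{BH21}.

For $k=g-3$ the bundle $N_2$ has $g-7$ summands of degree $2$. Experiments reported in \cite[Remark 1.1]{BH} suggested that their syzygy schemes give Fano varieties of dimension $g-7$ with curve sections of genus $8$. We prove this and identify the varieties.

Let $\Sigma\subset\PP^{13}$ be the variety of skew-symmetric $6\times6$ matrices of rank $2$ whose upper left $2\times2$ block is zero. It is a Schubert hyperplane section of $G(2,6)$, and the upper right $2\times4$ block defines a projection $\Sigma\dashrightarrow\PP^1\times\PP^3$. Let $\cP_g$ be the space of triples $(C,L,Y)$ with $(C,L)\in\cW^1_{g,g-3}$ and $C\subset Y\subset\PP^{g-1}$, such that
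\begin{itemize}
\item $Y$ is normal of dimension $g-7$;
\item $Y$ can be realized as a linear section of $\Sigma$ (for $g\le14$) or a cone over $\Sigma$ (for $g>14$), so that the projection restricts on $C$ to the map given by $|L|$ and $|\omega_C\otimes L^{-1}|$.
\end{itemize}

\begin{mtheorem}[see Theorem \ref{fano}]
For every $g\ge9$ the map $\phi:\cP_g\to\cW^1_{g,g-3}$ is dominant. Over a dense open subset, $\cP_g$ is birational to the $\PP^{g-8}$-bundle with fibers $\PP H^0(N_2(-2))$, by way of syzygy schemes. For $g\ge10$ the varieties $Y$ are Gorenstein Fano varieties whose general curve sections are smooth canonical curves of genus $8$.
\end{mtheorem}

For $g=9$ this is the $\PP^1$-bundle of \cite[Corollary 3.7]{BH}.

\begin{remark}
Two questions are not settled here. For $r\ge8$ and $g<\binom r2+4$ we do not compute the numbers $b_p$ with $2\le p<r/3$. We also do not prove the converse of the first theorem for all $\rho\le0$. For $\rho=0$ and $k=3i+3$, formula \eqref{blocks} shows that $N_i$ is balanced exactly when $b_i=0$, and this vanishing is a conjecture of Farkas \cite[Section 2]{Far}.
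\end{remark}

Section \ref{prelim} fixes notation. In Section \ref{secfiltration} we construct a filtration of $N_i$ and deduce the first theorem. In Section \ref{secsplitting} we show that the filtration splits for $\rho\ge0$. Section \ref{secfano} treats the space $\cP_g$.

\section{Preliminaries}\label{prelim}

We write $\OO(a)$ for $\OO_{\PP^1}(a)$. A binomial coefficient $\binom ab$ is zero unless $0\le b\le a$.

\subsection{Relative canonical resolutions}

Let $\pi:C\to\PP^1$ be the cover given by $|L|$. The kernel $\cE$ of the trace map $\pi_*\omega_C\to\OO(-2)$ is a direct summand of rank $k-1$ and degree $g-k+1$. It generates $\omega_C$ and embeds $C$ in $\PPE$. We write $H$ and $R$ for the hyperplane class and the ruling.

By \cite{Sch,CE} there is a resolution
$$0\to N_{k-2}(-kH)\to N_{k-3}(-(k-2)H)\to\dots\to N_1(-2H)\to\OO_\PPE\to\OO_C\to0,$$
where pullbacks are omitted, which is the minimal free resolution on every fiber. Thus for $1\le i\le k-3$ the bundle $N_i$ is the middle homology of the Koszul complex
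\begin{equation}\label{koszul}
\wedge^{i+1}\cE\to\wedge^i\cE\otimes\cE\to\wedge^{i-1}\cE\otimes\pi_*\omega_C^2.
\end{equation}
Moreover $N_i^\vee\cong N_{k-2-i}(k+1-g)$. The construction applies to Gorenstein covers and commutes with base change.

The space $\cW^1_{g,k}$ is irreducible, by the irreducibility of the Hurwitz space, and balancedness is an open condition. So if $N_i$ is unbalanced for the general pair, it is unbalanced for every pair.

\subsection{The residual series}\label{residual}

We consider pairs $(g,k)$ of the form
\begin{equation}\label{mrt}
g=m(k-1)+r+1,\qquad k=r+t+2,\qquad m\ge1,\ r\ge1,\ t\ge0.
\end{equation}
The case $\rho\ge0$ is the case $m=1$, and then $r=g-k$ and $t=\rho$.

Let $(C,L)$ be general. Then $\cE$ is balanced by \cite{Bal}. Put $A=\omega_C\otimes L^{-m}$ and $V=H^0(A)$. We obtain
$$\cE=\cV\oplus\cQ,\qquad\cV=V\otimes\OO(m),\qquad\cQ=\OO(m-1)^{\oplus t},\qquad\dim V=r+1.$$
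The degree of $A$ is $d=(m+2)r+mt$.

\begin{lemma}
The line bundle $A$ is base point free.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.2]{Lar}, every line bundle $D$ on a general cover satisfies $h^1(\mathscr End(\pi_*D))\le g$. Suppose that $x$ is a base point of $A$. The splitting type of $\pi_*\OO_C(x)$ arises from
$$\pi_*\OO_C=\OO\oplus\OO(-m-1)^{\oplus t}\oplus\OO(-m-2)^{\oplus(r+1)}$$
by raising one degree by one. Since $h^0(\OO_C(x))=1$ and $h^0(L^m(x))>h^0(L^m)$, a summand $\OO(-m-1)$ becomes $\OO(-m)$. The homomorphisms out of $\OO$ contribute $g-1$ to $h^1(\mathscr End(\pi_*\OO_C(x)))$, and those out of $\OO(-m)$ contribute $r+1$. The sum exceeds $g$, a contradiction.
\end{proof}

Let $M_A$ be the kernel of $V\otimes\OO_C\to A$. Recall that $K_{p,1}(C,A)$ is the middle homology of
\begin{equation}\label{Kp1}
\wedge^{p+1}V\to\wedge^pV\otimes V\to\wedge^{p-1}V\otimes H^0(A^2).
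\end{equation}
Its dimension $b_p$ satisfies $h^0(\wedge^pM_A\otimes A)=\binom{r+1}{p+1}+b_p$. We have $b_0=0$, and if $b_p=0$ for some $p\ge1$, then $b_{p+1}=0$.

\subsection{Singular covers}\label{singular}

Let $C_0\to\PP^1$ be a finite map from a connected reduced curve. Assume that each singularity has the form $y^2=s^2$ or $y^2=s^3$, where $s$ is a local coordinate on $\PP^1$. Adding a small constant to these equations and patching with the trivial deformation elsewhere gives a smoothing of the cover.

Let $L_0$ be the pullback of $\OO(1)$ and suppose that $h^0(L_0)=2$. Then the sections of $L$, $\omega$ and $\omega\otimes L^{-1}$ form vector bundles in the smoothing. A limit of cycles in \eqref{Kp1} is a cycle. Hence, for $m=1$, the number $b_p$ of the general pair is at most that of $(C_0,L_0)$.

We will use the following construction twice. Given $(C,L)$ and general points $x,y\in C$, glue a copy of $\PP^1$ to $C$ by identifying $x,y$ with $\pi(x),\pi(y)$. Extend $\pi$ by the identity. We call this \emph{attaching a bridge}. It raises $g$ and $k$ by one, and the pencil stays complete. The new bundle $\omega\otimes L^{-1}$ has degree $-1$ on the bridge. Its sections therefore vanish there and are identified with $H^0(C,\omega_C\otimes L^{-1})$. Consequently:

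\begin{lemma}\label{monotone}
For $m=1$ and fixed $r$, the generic value of $b_p$ is a non-increasing function of $\rho\ge0$. \qed
\end{lemma}

\section{A filtration of the syzygy bundles}\label{secfiltration}

We keep the notation of Section \ref{residual}. Let $\cF$ be either $\cE$ or $\cV$, let $n+1$ be its rank, and let $M_\cF$ be the kernel of the surjection $\pi^*\cF\to\omega_C$. Note that $M_\cV=M_A\otimes L^m$. For each integer $p$ consider the complex
$$\cC_p(\cF):\qquad\wedge^{p+1}\cF\xrightarrow{\ \kappa\ }\pi_*(\wedge^pM_\cF\otimes\omega_C)\xrightarrow{\ \tau\ }(\wedge^p\cF)(-2),$$
placed in degrees $-1,0,1$. Here $\kappa$ is the Koszul differential. The map $\tau$ is the inclusion into $\wedge^p\cF\otimes\pi_*\omega_C$ followed by the trace. Let $\cH_p(\cF)$ be the middle homology.

\begin{lemma}\label{monad}
\begin{enumerate}
\item[(a)] The dual of $\cC_p(\cF)$ is $\cC_{n-p}(\cF)\otimes(\det\cF)^{-1}(2)$.
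\item[(b)] For $0\le p\le n$ the map $\kappa$ is split injective and $\tau$ is split surjective.
\item[(c)] For $1\le i\le k-3$ we have $\cH_i(\cE)=N_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Duality for $\pi$ identifies $\mathscr Hom(\tau,\OO(-2))$ with the restriction map $\wedge^p\cF^\vee\to\pi_*\wedge^pM_\cF^\vee$. Since $\det M_\cF=\pi^*\det\cF\otimes\omega_C^{-1}$, tensoring with $\det\cF$ turns it into the map $\pm\kappa$ of $\cC_{n-p}(\cF)$. This proves (a).

Project $\wedge^p\cF\otimes\pi_*\omega_C$ to $\wedge^p\cF\otimes\cF$ and take the wedge product. The composition with $\kappa$ is multiplication by $\pm(p+1)$. So $\kappa$ splits, and by (a) so does $\tau$.

The middle term of $\cC_i(\cE)$ is the kernel of $\wedge^i\cE\otimes\pi_*\omega_C\to\wedge^{i-1}\cE\otimes\pi_*\omega_C^2$. Hence $\ker\tau$ is the sheaf of cycles in \eqref{koszul}, which gives (c).
\end{proof}

For $0\le p\le r$ we define $B_p=\cH_p(\cV)\otimes\OO(-(p+1)(m-1))$. The lemma gives
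\begin{gather}
\pi_*(\wedge^pM_A\otimes A)\cong\OO^{\oplus\binom{r+1}{p+1}}\oplus B_p(-p-1)\oplus\OO(-m-2)^{\oplus\binom{r+1}p},\label{decomp}\\
B_p^\vee\cong B_{r-p}(m-r).\label{dual}
\end{gather}
Since $\cH_0(\cV)=\cE/\cV=\cQ$, we have $B_0=\OO^{\oplus t}$ and $B_r=\OO(r-m)^{\oplus t}$.

The left side of \eqref{decomp} has rank $k\binom rp$. By Riemann--Roch its degree is $\binom rp(d-\frac{pd}r+1-g-k)$. With $\nu_p$ as in \eqref{numbers}, this yields
\begin{equation}\label{rankdeg}
\rk B_p=t\binom rp+(r+2)\nu_p,\qquad\deg B_p=(r-m)\Big(t\binom{r-1}{p-1}+(p+1)\nu_p\Big).
\end{equation}

\begin{proposition}\label{filtration}
For $1\le i\le k-3$ the bundle $N_i(-(i+1)(m-1))$ has a decreasing filtration by subbundles with quotients
\begin{gather*}
\gr^0=\OO^{\oplus i\binom{t+1}{i+1}},\qquad\gr^p=B_p^{\oplus\binom t{i-p}}\quad(0<p<r),\\
\gr^r=\OO(r-m)^{\oplus(k-2-i)\binom{t+1}{k-1-i}}.
\end{gather*}
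\end{proposition}

\begin{proof}
There is an exact sequence $0\to M_\cV\to M_\cE\to\pi^*\cQ\to0$. Define $F^p\subset\cC_i(\cE)$ by requiring at least $p+1$ factors from $\cV$ in the first term, at least $p$ factors from $M_\cV$ in the second, and at least $p$ factors from $\cV$ in the third.

Locally on $C$, a complement of $M_\cV$ in $M_\cE$ is a complement of $\pi^*\cV$ in $\pi^*\cE$ which maps to zero in $\omega_C$. As $\pi_*$ is exact, it follows that the $F^p$ are subcomplexes and that
$$F^p/F^{p+1}=\cC_p(\cV)\otimes\wedge^{i-p}\cQ\qquad(-1\le p\le r+1).$$
For $0\le p\le r$ the only homology of this quotient is $\cH_p(\cV)\otimes\wedge^{i-p}\cQ$, in degree $0$. For $p=-1$ the quotient is $\wedge^{i+1}\cQ$ in degree $-1$. For $p=r+1$ it is concentrated in degree $1$.

In the spectral sequence of the filtration, the first differential from $p=-1$ to $p=0$ is the comultiplication $\wedge^{i+1}\cQ\to\cQ\otimes\wedge^i\cQ$. It is split injective, with cokernel of rank $t\binom ti-\binom t{i+1}=i\binom{t+1}{i+1}$. The duality of Lemma \ref{monad}(a) respects the filtrations and exchanges $(i,p)$ with $(k-2-i,r-p)$. Hence the differential from $p=r$ to $p=r+1$ is split surjective, with kernel of the stated rank. The second page is concentrated in degree $0$, and the claim follows.
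\end{proof}

Assume now that $t\ge1$ and $r>m$. By \eqref{rankdeg} the slope of $B_p$ is
$$\mu_p=(r-m)\theta_p,\qquad\theta_p\text{ a convex combination of }\frac pr\text{ and }\frac{p+1}{r+2}.$$
For $p<r$ both of these fractions are smaller than both $\frac{p+1}r$ and $\frac{p+2}{r+2}$. Therefore
$$0=\mu_0<\mu_1<\dots<\mu_r=r-m,\qquad\mu_p+\mu_{r-p}=r-m.$$
The quotient $\gr^p$ is nonzero exactly for $\max(0,i-t)\le p\le\min(r,i)$.

\begin{corollary}\label{criterion}
Suppose that $\max(0,i-t)\le p<q\le\min(r,i)$ and that $\mu_p<j<\mu_q$ for an integer $j$. Then $N_i$ is unbalanced.
\end{corollary}

\begin{proof}
The two ends of the filtration give a quotient of slope less than $j$ and a subbundle of slope greater than $j$. So the filtered bundle has a summand of degree at most $j-1$ and one of degree at least $j+1$.
\end{proof}

\begin{theorem}\label{unbalanced}
Let $m\ge1$ and $mk+3\le g<(m+1)(k-1)$. If $k$ is odd and $g=k^2-5k+3$, assume that $k-3$ is a power of $2$. Then there is an $i$ such that $N_i$ is unbalanced for every $(C,L)\in\cW^1_{g,k}$.
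\end{theorem}

\begin{proof}
We may assume that $(C,L)$ is general. In the notation \eqref{mrt} the inequalities say that $r-m\ge2$ and $t\ge1$. Thus $\mu_0<1<\mu_r$. Let $p$ be minimal with $\mu_p\ge1$. If $\mu_p>1$, then Corollary \ref{criterion} applies to $N_p$. If $\mu_p=1$ and $t\ge2$, it applies to $N_{p+1}$, because $\mu_{p-1}<1<\mu_{p+1}$.

Suppose that $\mu_p=1$ and $t=1$. Solving $\deg B_p=\rk B_p$ for $r-m$ gives
$$(r-m)(p+1)-(r+2)=\frac{r-2p}{p\big(1+\frac{r(r-p)}{r+1-p}\big)}.$$
The denominator exceeds $r-p$. If $2p<r$, the right side would lie strictly between $0$ and $1$, while the left side is an integer. So $2p\ge r$, and $1=\mu_p\ge(r-m)/2$ forces $r-m=2$ and $r=2p$. Then $k=r+3$ is odd and $g=k^2-5k+3$. By assumption $r$ is a power of $2$, and $r\ge4$ since $m\ge1$.

In this last case we use a parity argument. As $p$ is even and $m=2p-2$, the wedge product is a nondegenerate symmetric $\omega_C$-valued form on
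$$G=\wedge^pM_A\otimes A\otimes L^{p-1}.$$
By \cite{Mum}, the parity of $h^0$ is constant in connected families of bundles with such a form. Choose a line subbundle $M_1\subset M_A$ and degenerate $M_A$ to $M_1\oplus M_A/M_1$. Then $G$ degenerates to $G_1\oplus(G_1^\vee\otimes\omega_C)$, where $G_1=M_1\otimes\wedge^{p-1}(M_A/M_1)\otimes A\otimes L^{p-1}$. Modulo $2$ we get
$$h^0(G)\equiv\chi(G_1)=\binom{2p-2}{p-1}\deg M_1-\binom{2p-2}{p-2}d+\binom{2p-1}{p-1}\frac d2.$$
Here $d=r^2+r-2\equiv2\bmod4$. The first two terms are even, and the last one is odd because $2p$ is a power of $2$.

By \eqref{decomp} we have $h^0(G)=p\binom{r+1}{p+1}+h^0(B_p(-2))$. Hence $B_p$ has a summand of degree at least $2$. The bundle $N_p(-(p+1)(m-1))$ contains $B_p$ and has the quotient $B_{p-1}$ of slope less than $1$. So it is unbalanced.
\end{proof}

\begin{remark}\label{sharp}
For $g=mk+2$ the general resolution is balanced. Indeed, for a general cover of genus $mk+1$ all summands of $N_i$ have degree $(i+1)(m-1)$ by \cite{BP}. Identify two points of a general fiber. By \eqref{koszul}, the syzygy bundles $N_i'$ of the nodal cover receive generically bijective maps $N_i\to N_i'$. So their summands have degree at least $(i+1)(m-1)$, and by duality at most $(i+1)(m-1)+1$. Now smooth the node.
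\end{remark}

\section{The splitting types for $\rho\ge0$}\label{secsplitting}

In this section $m=1$, so that $A=\omega_C\otimes L^{-1}$, $r=g-k$ and $t=\rho$.

To split the filtration we need an auxiliary bound on the linear strand of the residual curve. Its proof is modelled on the treatment of the tangent developable in \cite{AFPRW,Park}, with osculating planes in place of tangent lines.

\begin{lemma}\label{vanishing}
For general $(C,L)$ we have $b_p=0$ whenever $3p\ge r$.
\end{lemma}

\begin{proof}
By Lemma \ref{monotone} we may assume $\rho=0$, so $k=r+2$ and $g=2k-2$. Let $S_j$ be the space of polynomials of degree at most $j$ in one variable, and put $S=S_k$. Let $T\subset\CC[x,w_0,w_1,w_2]$ be the graded domain generated by
$$T_1=\{w_0f+w_1f'+w_2f''\mid f\in S\}\cong S.$$

We view elements of $\Sym^2S$ as symmetric polynomials $Q(x,y)$. They vanish to even order on the diagonal. If $Q=(x-y)^{2e}Q_0$ with $e\le2$, then after setting $w_j=0$ for $j>e$ the image of $Q$ in $T_2$ becomes
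\begin{equation}\label{leading}
\pm(2e)!\,Q_0(x,x)\,w_e^2.
\end{equation}
It follows that $Q$ maps to zero in $T_2$ if and only if $(x-y)^6$ divides $Q$.

\medskip\noindent\emph{Step 1: $K_{p,1}(T)=0$ for $3p\ge k-2$.}
Put $n=p+1$, so that $k\le3n-1$. A Koszul cycle in $S\otimes\wedge^pS$ is a polynomial $f(x_1,\dots,x_n)$, alternating in $x_2,\dots,x_n$, such that
$$(x_1-x_2)^6\ \text{ divides }\ f(x_1,x_2,x_3,\dots)+f(x_2,x_1,x_3,\dots).$$
In particular $f$ vanishes for $x_1=x_2$. So $f=F_1\prod_{v<v'}(x_v-x_{v'})$, where $F_1$ is symmetric in $x_2,\dots,x_n$ and has degree at most $2n$ in each variable. Let $F_v$ arise from $F_1$ by exchanging $x_1$ and $x_v$. Then $(x_v-x_{v'})^5$ divides $F_v-F_{v'}$. We must show that all $F_v$ are equal, for then $f$ is alternating and hence a boundary.

Put $P(z)=\prod_v(z-x_v)$. For $h\in S_{3n-2}$ define
$$\Lambda(h)=\sum_vF_v\Res_{z=x_v}\frac{h(z)\,dz}{P(z)^3}.$$
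At a general point of $x_v=x_{v'}$, the residues at $x_v$ and $x_{v'}$ have poles of order at most $5$ and their sum is regular. Hence $\Lambda(h)$ is a symmetric polynomial. As $x_1\to\infty$ the residues at $x_2,\dots,x_n$ are $O(x_1^{-3})$. So is the residue at $x_1$, since all residues add up to zero. Thus $\Lambda(h)$ has degree at most $2n-3$ in each variable. It is therefore a section of $\OO_{\PP^n}(2n-3)$ on the space $\PP^n$ of polynomials $P\in S_n$ up to scalars.

Exact forms $d(b/P^2)$ have no residues. So $\Lambda$ vanishes on the image $\cK$ of
$$S_{2n}\otimes\OO_{\PP^n}(-1)\to S_{3n-2}\otimes\OO_{\PP^n},\qquad b\otimes P\mapsto b'P-2bP'.$$
At every point $P$ the kernel of this map is spanned by $b=P^2$. Hence $\cK$ is a subbundle, with a resolution
$$0\to\OO_{\PP^n}(-3)\to S_{2n}\otimes\OO_{\PP^n}(-1)\to\cK\to0.$$
The quotient $\cG$ of $S_{3n-2}\otimes\OO_{\PP^n}$ by $\cK$ has rank $n-1$ and determinant $\OO_{\PP^n}(2n-2)$. So $\Lambda$ is a section of $\cG^\vee(2n-3)=(\wedge^{n-2}\cG)(-1)$.

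This bundle has a resolution whose $j$-th term, $0\le j\le n-2$, is a sum of copies of $(\Sym^j\cK)(-1)$. The latter has a two-term resolution by sums of negative line bundles. Since $j+1<n$, its $j$-th cohomology vanishes. Hence $\Lambda=0$. Taking $h\in P^2S_{n-2}$ realizes every vector of residues with sum zero, so all $F_v$ are equal.

\medskip\noindent\emph{Step 2: the same vanishing holds for $\overline T=T/(u_1,u_2)$, where $u_1,u_2\in S$ are general.}
We claim that multiplication by $u_2$ is injective on $(T/u_1)_j$ for $j\le2$. Let $u_1a_1+u_2a_2=0$ with $a_1,a_2\in T_j$. Setting $w_1=w_2=0$ gives a relation between the coprime polynomials $u_1,u_2$, with coefficients in $S_{jk}$. After subtracting a multiple of the Koszul relation we may thus assume that $a_1,a_2$ vanish for $w_1=w_2=0$. For $j\le1$ they are then zero.

For $j=2$, suppose they are not both zero. Represent $a_i$ by $(x-y)^{2e}Q_i$ with $e\in\{1,2\}$ maximal. By \eqref{leading}, the coefficients of $w_0w_e^2$ and $w_1w_e^2$ in the relation give
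$$u_1Q_1+u_2Q_2=u_1'Q_1+u_2'Q_2=0\qquad\text{on the diagonal.}$$
So $Q_1$ and $Q_2$ vanish there, a contradiction. This proves the claim.

Now let $u$ be a linear form in a standard graded algebra $T'$ which is injective on $T'_j$ for $j\le2$. Then there is an exact sequence
$$K_{p+1,1}(T')\to K_{p+1,1}(T'/u;T'_1)\to K_{p,1}(T').$$
The middle group contains $K_{p,1}(T'/u;T_1'/u)$ as a direct summand, because $u$ acts trivially on $T'/u$. Applying this to $u_1$ and then to $u_2$ completes Step 2.

\medskip\noindent\emph{Step 3: a cuspidal cover.}
Let $C_0$ be the rational curve with ordinary cusps at the $2k-2$ ramification points of $\varphi=u_2/u_1$. Then $\varphi$ descends to a cover $C_0\to\PP^1$ as in Section \ref{singular}. A section of $L_0$ is an $f\in S$ such that $d(f/u_1)$ vanishes at the cusps. This differential is then a constant multiple of $d\varphi$, so $h^0(L_0)=2$.

Put $\partial=d/d\varphi$. For $f\in S$ the exact form $\partial^2(f/u_1)\,d\varphi$ has at most double poles at the cusps. It is regular elsewhere and vanishes at the poles of $\varphi$. Comparing dimensions, we obtain an isomorphism $\overline T_1\cong H^0(\omega_{C_0}\otimes L_0^{-1})$.

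It remains to show that every quadratic relation among these sections holds in $\overline T$. For then every cycle in \eqref{Kp1} is a cycle for $\overline T$, and we conclude by Step 2 and semicontinuity.

Let $Q\in\Sym^2S$ represent a relation, and put $\widetilde Q=Q/(u_1(x)u_1(y))$. Then
\begin{equation}\label{relation}
\big((\partial^2\otimes\partial^2)\widetilde Q\big)(x,x)=0.
\end{equation}
Since $u_1S+u_2S=S_{2k}$, we may change $Q$ modulo $(u_1,u_2)$ so that $Q=(x-y)^2Q_0$. At a ramification point choose a coordinate $z$ with $\varphi=\text{const}+z^2$. Then $\partial^2z^j=\frac14j(j-2)z^{j-4}$. So the coefficient of $z^{-6}$ in \eqref{relation} is $\frac1{16}$ times the coefficient of $z(x)z(y)$ in $\widetilde Q$. This is a nonzero multiple of the value of $Q_0(x,x)$ at the point.

Thus $Q_0(x,x)\in S_{2k-4}$ has $2k-2$ zeros and vanishes. Hence $Q=(x-y)^4Q_1$. Now \eqref{relation} says that $Q_1(x,x)=0$. So $(x-y)^6$ divides $Q$, as required.
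\end{proof}

\begin{theorem}\label{splitting}
Let $\rho\ge0$ and let $(C,L)\in\cW^1_{g,k}$ be general. Then \eqref{formula} and \eqref{blocks} hold. Moreover $b_1=\max\{0,\binom r2+4-g\}$, and $b_p=0$ for all $p\ge2$ if $r\le7$ or $g\ge\binom r2+4$.
\end{theorem}

\begin{proof}
We have $H^0(\wedge^pM_A\otimes A\otimes L^{-1})\subset\wedge^pV\otimes H^0(\omega_C\otimes L^{-2})=0$. By \eqref{decomp}, the summands of $B_p$ therefore have degree at most $p+1$, and exactly $b_p$ of them have degree $p+1$. By \eqref{dual}, they have degree at least $p-2$, and exactly $b_{r-p}$ of them have degree $p-2$.

Formula \eqref{rankdeg} gives $\deg B_p(-p)=-e_p$. Hence $\OO(p-1)$ occurs $c_p$ times, and by duality $\OO(p)$ occurs $c_{r-p}$ times. This proves \eqref{blocks}.

It follows that
$$\Ext^1(B_p,B_q)=0\quad\text{for }q\ge p+2,\qquad\dim\Ext^1(B_p,B_{p+1})=b_pb_{r-1-p}.$$
If this product were nonzero, Lemma \ref{vanishing} would put both $p$ and $r-1-p$ between $1$ and $(r-1)/3$, which is impossible. So the filtration of Proposition \ref{filtration} splits, and \eqref{formula} follows.

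For a general linear series on a general curve, $\Sym^2V\to H^0(A^2)$ has maximal rank \cite{JP}. For $r\ge2$ the target has dimension $g+2r-3$, which gives $b_1$. For $r=1$ clearly $b_1=0$. In particular all $b_p$ vanish if $g\ge\binom r2+4$.

For $r\le6$ we have $b_2=0$ by Lemma \ref{vanishing}. For $r=7$ and $g=16$, Farkas \cite[Theorem 1.1 and Section 2]{Far} showed, with the help of a computer, that the general residual curve in $\PP^7$ is projectively normal with ideal generated by quadrics. Its $9$ quadrics thus generate its $72$ cubics, so $b_2=0$. Lemma \ref{monotone} extends this to $g>16$.
\end{proof}

\begin{corollary}\label{classification}
Let $\rho\ge0$ and let $(C,L)\in\cW^1_{g,k}$ be general.
\begin{enumerate}
\item[(a)] The summands of $N_i$ have degrees between $0$ and $\min\{g-k-1,i+1\}$. Both bounds are attained if $g-k\le i\le\rho$.
\item[(b)] For $\rho>0$ the resolution is balanced if and only if $k\ge g-2$.
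\item[(c)] If $\rho\ge2$ and $k\le g-3$, then $N_i$ is unbalanced for all $2\le i\le k-4$.
\item[(d)] If $\rho=1$ and $k\le g-3$, then $N_2$ is balanced if and only if $g\in\{13,15,17\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $r\ge2$ we have $b_{r-1}=0$. So \eqref{formula} has no summand of negative degree, and by duality none of degree above $r-1$. Only blocks with $p\le i$ occur, which gives the bound $i+1$. For $r\le i\le\rho$ both outer terms are nonzero. This proves (a). Part (b) follows from (a) and Theorem \ref{unbalanced}.

Now let $r\ge3$ and $\rho>0$. We always have $\mu_p<p+1$, and $p-\mu_p$ has the sign of $e_p$. If $r\le2q+2$, then $q\ge1$ and $r\le3q+1$, so $e_q>0$. Applying this to $q=r-p$ gives
\begin{equation}\label{lower}
\mu_p>p-1\qquad\text{for }2p\le r+2.
\end{equation}

In (c), the filtration of $N_i$ has three consecutive nonzero quotients, with indices $p,p+1,p+2$. Replacing $i$ by $k-2-i$ if necessary, we may assume $2p+2\le r$. Then $\mu_p<p+1<\mu_{p+2}$ by \eqref{lower}, and Corollary \ref{criterion} applies.

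In (d) we have $g=2r+3$ and $N_2=B_1\oplus B_2$, with
$$e_1=2r-1-\binom r2,\qquad e_2=r-1-\frac{r(r-2)(r-7)}3.$$
For $r=3,4$ we get $\mu_1<1<\mu_2$, and for $r\ge8$ we get $\mu_1<2<\mu_2$. For $r=5,6,7$ we have $b_1=-e_1$ and $b_p=0$ for $p\ge2$. Then $c_1=0$, and only the degrees $1$ and $2$ occur in $N_2$.
\end{proof}

\section{The space $\cP_g$ as a $\PP^{g-8}$-bundle over $\cW^1_{g,g-3}$}\label{secfano}

Let $g\ge8$ and $k=g-3$. For general $(C,L)$, Theorem \ref{splitting} shows that $N_1$ has summands of degrees $0$ and $1$ only, and that
\begin{equation}\label{N2}
N_2\cong\OO(2)^{\oplus(g-7)}\oplus\OO(1)^{\oplus2(g-6)(g-7)}\oplus\OO^{\oplus2\binom{g-6}3}.
\end{equation}
As in \cite[Lemma 3.5]{BH}, we encode the syzygies of degree $2$ by skew-symmetric matrices. The resulting maps from $C$ to a Grassmannian are of the kind studied by Mukai \cite{Muk} and Voisin \cite{Voi}.

Choose bases $u_1,u_2$ of $H^0(L)$ and $l_1,\dots,l_4$ of $V$. For a skew-symmetric $4\times4$ matrix $a=(a_{bc})$ with entries in $H^0(\omega_C)$, put
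$$\Psi_a=\begin{pmatrix}0&(u_il_b)\\-(u_il_b)^t&a\end{pmatrix}.$$
Let $Y_a\subset\PP^{g-1}$ be the scheme defined by the $4\times4$ Pfaffians of $\Psi_a$. Six of them are the minors of $(u_il_b)$, which define the scroll. The preimage $\widetilde Y_a\subset\PPE$ of $Y_a$ is defined by $\Pf(a)$ and the four components
$$l_ba_{cd}-l_ca_{bd}+l_da_{bc}\in H^0(\OO_\PPE(2H-R))$$
of $l\wedge a$. These five equations are the Pfaffians of $\left(\begin{smallmatrix}0&l\\-l^t&a\end{smallmatrix}\right)$. Each product $l_b\Pf(a)$ lies in the ideal of $l\wedge a$. Hence $C\subset Y_a$ if and only if $a$ lies in the vector space
$$Z(C,L)=\{a\mid l\wedge a=0\text{ on }C\}.$$

\begin{lemma}\label{syzygies}
For general $(C,L)$ there is an exact sequence
$$0\to H^0(L)^{\oplus4}\to Z(C,L)\to H^0(N_2(-2))\to0.$$
In particular $\dim Z(C,L)=g+1$. The scheme $Y_a$ depends only on the image $s$ of $a$ up to a nonzero scalar. If $\dim Y_a=g-7$, then $s\ne0$ and $Y_a$ determines $s$ up to a scalar.
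\end{lemma}

\begin{proof}
The bundle $N_2$ is the kernel of $\cE\otimes N_1\to\Sym^3\cE$, and $H^0(\cE\otimes N_1(-2))=V\otimes H^0(N_1(-1))$. So $H^0(N_2(-2))$ is the space of relations $\sum l_bq_b=0$ with $q_b\in H^0(\cI_C(2H-R))$.

The $l_b$ are variables in the Cox ring of $\PPE$, so their Koszul complex is exact. Thus every such relation has the form $q=l\wedge a$. The matrix $a$ is unique up to adding $l\wedge\eta$ with $\eta\in H^0(\OO_\PPE(R))^{\oplus4}$. The map $\eta\mapsto l\wedge\eta$ is injective because $H^0(\OO_\PPE(2R-H))=0$. This gives the sequence. Adding $l\wedge\eta$ to $a$ amounts to row and column operations on $\Psi_a$, and rescaling $a$ rescales the Pfaffians. Neither changes $Y_a$.

The map from $\PPE$ to the scroll is an isomorphism outside $\{l=0\}$, which has codimension $4$ or is empty. So if $\dim Y_a=g-7$, then $\widetilde Y_a$ has codimension $3$. By \cite{BE} its Pfaffian complex
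$$0\to\OO_\PPE(-5H+2R)\to\begin{matrix}\OO_\PPE(-3H+2R)\\\oplus\\\OO_\PPE(-3H+R)^{\oplus4}\end{matrix}\to\begin{matrix}\OO_\PPE(-2H+R)^{\oplus4}\\\oplus\\\OO_\PPE(-2H)\end{matrix}\to\cI_{\widetilde Y_a}\to0$$
is exact. Twist by $2H-R$ and by $3H-2R$ and take sections. We see that the $q_b$ form a basis of $H^0(\cI_{\widetilde Y_a}(2H-R))$, and that $s$ spans the relations among them with coefficients in $V$.
\end{proof}

The syzygy scheme of $s$ is the zero scheme of $q_1,\dots,q_4$. Away from the vertex of the scroll it coincides with $Y_a$.

\begin{lemma}\label{general}
For general $(C,L)\in\cW^1_{g,g-3}$ and general $a\in Z(C,L)$:
\begin{enumerate}
\item[(a)] some $\PP^7\subset\PP^{g-1}$ meets $Y_a$ in a smooth curve;
\item[(b)] the entries of $\Psi_a$ span a space of dimension $\min\{g,14\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with $g=8$. By \cite{Muk}, a general curve of genus $8$ is a transversal section $G(2,6)\cap\PP^7$. The Schubert hyperplanes form an $8$-dimensional subvariety of the dual $\PP^{14}$, so every $\PP^7$ lies in one of them. Hence a general section $C_8=\Sigma\cap\PP^7$ is a general canonical curve.

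On $C_8$ the $2\times4$ block has rank one, and its entries form a basis of $H^0(\omega_{C_8})$. So it has the form $(u_il_b)$ for a decomposition $\omega_{C_8}=L_8\otimes A_8$ with $h^0(L_8)\ge2$ and $h^0(A_8)\ge4$. By the Brill--Noether theorem both are equalities, and $\deg L_8=5$. Since $\cW^1_{8,5}$ is irreducible and generically finite over $\mathcal M_8$, the pair $(C_8,L_8)$ is general. We have found $a_0\in Z(C_8,L_8)$ with $Y_{a_0}=C_8$.

For $g>8$, attach $g-8$ bridges to $C_8$ at general pairs of points $x_j,y_j$, and call the result $(C',L')$. The spaces $H^0(L)$ and $V$ are unchanged. The space $H^0(\omega_{C'})$ consists of the differentials on $C_8$ with at most simple poles at the $x_j,y_j$ and opposite residues at $x_j$ and $y_j$.

Let $a\in Z(C',L')$. The residue $\alpha_j\in\wedge^2\CC^4$ of $a$ at $x_j$ satisfies $l(x_j)\wedge\alpha_j=l(y_j)\wedge\alpha_j=0$. Therefore $\alpha_j=\lambda_j\,l(x_j)\wedge l(y_j)$ for a scalar $\lambda_j$, and we get an exact sequence
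$$0\to Z(C_8,L_8)\to Z(C',L')\xrightarrow{(\lambda_j)}\CC^{g-8}.$$
By Lemma \ref{syzygies} the first space has dimension $9$. By the same lemma and semicontinuity, the second has dimension at least $g+1$. So it has dimension exactly $g+1$, and the last map is onto. It follows that the spaces $Z$ form a vector bundle along a smoothing of $C'$, and also near its smooth fibers in $\cW^1_{g,g-3}$.

Both conditions are open, so it is enough to satisfy each of them by some element of $Z(C',L')$. The matrix $a_0$ satisfies (a), as it defines a cone over $C_8$. For (b), choose $a$ with all $\lambda_j\ne0$. The $u_il_b$ span $H^0(\omega_{C_8})$. Modulo this space, the entries of $a$ span a space of the same dimension as the vectors $l(x_j)\wedge l(y_j)$. The vectors $l(x)\wedge l(y)$ with $x,y\in C_8$ span $\wedge^2\CC^4$, so for general points this dimension is $\min\{g-8,6\}$.
\end{proof}

\begin{theorem}\label{fano}
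Let $g\ge9$. The map $\phi:\cP_g\to\cW^1_{g,g-3}$ is dominant. The assignment $s\mapsto Y_a$ identifies a dense open subset of $\PP H^0(N_2(-2))\cong\PP^{g-8}$ with the general fiber. Over a dense open subset of $\cW^1_{g,g-3}$, the space $\cP_g$ is birational to a $\PP^{g-8}$-bundle.

The varieties $Y$ are arithmetically Gorenstein of degree $14$, with $\omega_Y=\OO_Y(9-g)$. Their general curve sections are smooth canonical curves of genus $8$.
\end{theorem}

\begin{proof}
Let $(C,L)$ be general and let $a\in Z(C,L)$ satisfy the conditions of Lemma \ref{general}. By (b), $Y_a$ is a linear section of $\Sigma$ for $g\le14$ and a cone over $\Sigma$ for $g>14$. Its components thus have codimension at most $6$, and by (a) exactly $6$.

Hence the minimal free resolution of $G(2,6)$ specializes to that of $Y_a$. So $Y_a$ is arithmetically Gorenstein of degree $14$ with $\omega_{Y_a}=\OO_{Y_a}(9-g)$, and its smooth curve sections are canonical of genus $8$. The singular locus misses a $\PP^7$, so it has codimension at least $2$ in $Y_a$. As $Y_a$ is connected and Cohen--Macaulay, it is normal and irreducible. Thus $(C,L,Y_a)\in\cP_g$, and $\phi$ is dominant.

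Conversely, let $(C,L,Y)\in\cP_g$. The $2\times4$ block of the matrix defining $Y$ induces the map given by $|L|$ and $|A|$ on $C$. So it equals $(u_il_b)$ in suitable bases, and $Y=Y_a$ with $a\in Z(C,L)$. Condition (b) holds by definition, and (a) follows from normality and Bertini's theorem. Lemma \ref{syzygies} now identifies the fiber of $\phi$ with a dense open subset of $\PP H^0(N_2(-2))$.

Finally, restrict to an open subset of $\cW^1_{g,g-3}$ on which the curves have no automorphisms and the above holds. There the spaces $H^0(N_2\otimes\omega_{\PP^1})$ are canonically defined, and by \eqref{N2} they form a vector bundle of rank $g-7$. The $Y_a$ form a flat family over a dense open subset of its projectivization. The induced morphism to the relative Hilbert scheme is injective with image $\cP_g$, hence birational onto it.
\end{proof}

\end{document}
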